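\documentclass[12pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[linktocpage=true]{hyperref}

\allsectionsfont{\normalsize\centering\sc}
\subsectionfont{\small\sc}

\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Rep}{\textnormal{Rep}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\git}{/\!\!/}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corl}[defi]{Corollary}

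\title{\normalsize{\bf STABLE DECOMPOSITIONS OF SPACES OF HOMOMORPHISMS\\ CHARACTERIZE LIE GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $G$ be a locally compact group. We prove that the natural homotopy stable decomposition of $\Hom(L_n,G)$ holds for all finitely generated cosimplicial groups $L$ if and only if $G$ is a Lie group. For the free nilpotent groups $F_n/\Gamma^q_n$ it holds for every Banach--Lie group. In particular this settles a conjecture of Adem, Cohen and Torres Giese on closed subgroups of $GL_d(\C)$.

We also study conjugation by noncompact groups. The decomposition of $\Hom(F_n/\Gamma^q_n,G)$ is $G$-equivariant for every closed subgroup $G\subset GL_d(\C)$. For reductive $G$ and arbitrary $L$ it descends to orbit spaces and to character varieties. We show by examples that $G$-equivariance fails in general, even for $G=GL_d(\C)$.
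\end{abstract}

\section{Introduction}

Fix a topological group $G$. If a group $\Gamma$ is generated by $r$ elements, evaluation on the generators makes $\Hom(\Gamma,G)$ a subspace of $G^r$, based at the trivial homomorphism. Hence a cosimplicial group $L$ that is finitely generated, meaning that every $L_n$ is, gives a simplicial space $\Hom(L,G)$. Let $S_k(L_n,G)\subset\Hom(L_n,G)$ be the union of the images of all $k$-fold composites of degeneracies, and let $S_{n+1}(L_n,G)$ be the base point. A construction of A. Adem, A. Bahri, M. Bendersky, F. Cohen and S. Gitler \cite{ABBCG} provides a natural map
\[\Theta(n)\colon\Sigma\Hom(L_n,G)\longrightarrow\bigvee_{0\leq k\leq n}\Sigma\big(S_k(L_n,G)/S_{k+1}(L_n,G)\big).\]
This paper is about when $\Theta(n)$ is a homotopy equivalence. Throughout, suspensions are reduced and homotopy equivalences are based.

The main example is $L=F/\Gamma^q$, whose $n$-th term is the quotient of the free group $F_n$ by the $q$-th term $\Gamma^q_n$ of its descending central series. We allow $2\leq q\leq\infty$, with $\Gamma^\infty_n=1$. Here $\Hom(L,G)$ is a simplicial subspace of the nerve of $G$, and $S_k(L_n,G)$ consists of the tuples having at least $k$ entries equal to $1$. For $q=2$, A. Adem and F. Cohen \cite{AC} showed that this is a filtration by cofibrations when $G$ is a closed subgroup of $GL_d(\C)$, and deduced the decomposition. The case of $q=2$ and a general Lie group is treated by A. Adem and J. M. G\'omez in \cite[Appendix]{AG}. A. Adem, F. Cohen and E. Torres Giese \cite[Section 5]{ACT} conjectured that the cofibration property holds for all $q$ and all closed subgroups of $GL_d(\C)$. B. Villarreal \cite{V} proved that $\Theta(n)$ is an equivalence for every finitely generated $L$ when $G$ is a real linear algebraic group, which gives the conjecture for Zariski closed subgroups. We know of no later extension of his theorem. Our first result finds its exact range among locally compact groups.

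\begin{theorem}\label{T1}
For a locally compact group $G$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $G$ is a Lie group.
\item[\rm(b)] $\Theta(n)$ is a homotopy equivalence for every finitely generated cosimplicial group $L$ and every $n$.
\item[\rm(c)] $\Theta(2)$ is a homotopy equivalence for $L=F/\Gamma^q$ and at least one $2\leq q\leq\infty$.
\end{enumerate}
When they hold, all the inclusions $S_{k+1}(L_n,G)\subset S_k(L_n,G)$ are cofibrations.
\end{theorem}

The Lie group need not be linear and may have any number of components, so this proves the conjecture. The implication (a)$\Rightarrow$(b) follows the strategy of \cite{V}, with analytic sets in place of algebraic ones. For $F/\Gamma^q$ we give a second argument that uses no triangulations. It works in infinite dimensions, for instance for unitary groups of $C^*$-algebras.

\begin{theorem}\label{T2}
Let $G$ be a Banach--Lie group. For all $n$ and $q$ the inclusions $S_{k+1}(F_n/\Gamma^q_n,G)\subset S_k(F_n/\Gamma^q_n,G)$ are cofibrations, and $\Theta(n)$ is a homotopy equivalence
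\[\Sigma\Hom(F_n/\Gamma^q_n,G)\simeq\bigvee_{1\leq k\leq n}\ \bigvee^{\binom nk}\Sigma\big(\Hom(F_k/\Gamma^q_k,G)/S_1(F_k/\Gamma^q_k,G)\big).\]
\end{theorem}

As in \cite{AC}, we move the entries that are close to $1$ along one-parameter subgroups. The difficulty for $q>2$ is to see that this preserves the relations, and we deduce it from Carlson's theorem on entire functions.

Now let $G$ act by conjugation, and write $\Rep(L_n,G)$ and $\overline S_k(L_n,G)$ for the orbit spaces of $\Hom(L_n,G)$ and $S_k(L_n,G)$. When $G$ is a compact Lie group, $\Theta(n)$ is a $G$-homotopy equivalence. This is due to A. Adem, F. Cohen and J. M. G\'omez \cite{ACG} for commuting tuples, and to Villarreal \cite{V} for all $L$. We remove the compactness of $G$ in three ways.

\begin{theorem}\label{T3}
Let $G$ be a Lie group and $L$ a finitely generated cosimplicial group.
\begin{enumerate}
\item[\rm(a)] If a compact Lie group $K$ acts smoothly on $G$ by automorphisms, then $\Theta(n)$ is a $K$-homotopy equivalence.
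\item[\rm(b)] If $G$ is a closed subgroup of $GL_d(\C)$ and $L=F/\Gamma^q$, then $\Theta(n)$ is a $G$-homotopy equivalence.
\item[\rm(c)] If $G$ is real reductive, then $\Theta(n)$ induces a homotopy equivalence of orbit spaces, and the character varieties $\Hom(L_n,G)\git G$ decompose in the same way.
\end{enumerate}
\end{theorem}

\begin{corl}
In cases {\rm(b)} and {\rm(c)} there are natural homotopy equivalences
\[\Sigma\Rep(L_n,G)\simeq\bigvee_{0\leq k\leq n}\ \bigvee^{\binom nk}\Sigma\big(\Rep(L_k,G)/\overline S_1(L_k,G)\big).\]
\end{corl}

One might expect $\Theta(n)$ to be a $G$-homotopy equivalence for all Lie groups and all $L$, and Theorem \ref{T2} to hold for all $L$. Both statements are false.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[\rm(a)] There is a connected nilpotent Lie group $G$ of dimension $4$ such that, for $L=F/\Gamma^q$ and every $q\geq2$, the map $\Theta(2)$ does not induce a homotopy equivalence of orbit spaces. In particular it is not a $G$-homotopy equivalence.
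\item[\rm(b)] There are a finitely generated cosimplicial group $L$ and an integer $d$ such that $\Theta(1)$ is not a $G$-homotopy equivalence for $G=GL_d(\C)$.
\item[\rm(c)] For the same $L$, there is a Banach--Lie group for which $\Theta(1)$ is not a homotopy equivalence.
\end{enumerate}
\end{theorem}

The decompositions are proved in Section 2. The second part of the paper, Section 3, contains the implication (c)$\Rightarrow$(a) of Theorem \ref{T1} and the proof of Theorem \ref{T4}.

\section{Homotopy Stable Decompositions}

Topological groups are Hausdorff, and $G^\circ$ denotes the identity component of $G$. Other spaces need not be Hausdorff. Lie groups are real, and are finite dimensional unless they are called Banach--Lie groups. We write $I=[0,1]$.

\subsection{Spaces of Homomorphisms as Analytic Sets}

For $W\subset F_r$ let $\mathcal Z_W(G)=\{g\in G^r\mid w(g)=1\text{ for all }w\in W\}$. A finite union of such sets will be called a \emph{word set}. The set $W$ may be infinite, so $\Hom(\Gamma,G)$ is a word set for every finitely generated $\Gamma$.

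\begin{lemma}\label{analytic}
If $G$ is a Lie group, every word set is a closed real analytic subset of $G^r$. In particular it is locally contractible.
\end{lemma}
\begin{proof}
By \cite{Gr} there is an analytic embedding $e$ of $G^\circ$ in a Euclidean space. Put $\varphi(g)=|e(g)-e(1)|^2$ on $G^\circ$, and $\varphi=1$ on the other components. Then $\mathcal Z_W(G)$ is the common zero set of the analytic functions $\varphi\circ w$ on $G^r$, for $w\in W$. Let $C$ be a closed cube in an analytic chart of $G^r$. The ring of germs of real analytic functions along $C$ is Noetherian \cite[Th\'eor\`eme I.9]{Fr}, so finitely many of these functions cut out $\mathcal Z_W(G)\cap C$. Thus $\mathcal Z_W(G)$ is analytic, and so is any finite union of such sets. Analytic sets can be triangulated \cite{Lo}, and hence are locally contractible.
\end{proof}

Let a group $K$ act on a pair $(Y,B)$. It is a \emph{$K$-NDR pair} if there are an invariant function $u\colon Y\to I$ with $u^{-1}(0)=B$ and a $K$-homotopy $h_t\colon Y\to Y$, fixing $B$ pointwise, such that $h_0$ is the identity and $h_1(y)\in B$ whenever $u(y)<1$. For trivial $K$ this says that $B\subset Y$ is a closed cofibration.

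\begin{remark}\label{cutoff}
Suppose that $Y$ has an invariant metric and $B$ is closed. Then it suffices to find an invariant open set $O\supset B$ and a $K$-homotopy $f_t\colon O\to Y$, fixing $B$, from the inclusion to a map into $B$. Indeed, choose an invariant $v\colon Y\to[0,3]$ with $v^{-1}(0)=B$ and $v=3$ outside $O$. Put $u=\min(1,v)$ and $\chi=\max(0,\min(1,2-v))$, and let $h_t(y)=f_{t\chi(y)}(y)$ on $O$ and $h_t(y)=y$ elsewhere.
\end{remark}

For a compact Lie group $K$, a \emph{$K$-ENR} is an equivariant retract of an invariant open subset of a finite dimensional representation. We use two classical results. By Jaworowski's theorem \cite{Ja}, a locally compact, separable, finite dimensional metric $K$-space with finitely many orbit types is a $K$-ENR if the fixed set of every closed subgroup is an ANR. By Mann's theorem \cite{Ma}, an action of $K$ on an orientable manifold with finitely generated integral homology has finitely many orbit types.

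\begin{prop}\label{wordNDR}
Let a compact Lie group $K$ act smoothly by automorphisms on a Lie group $G$. If $B\subset Y\subset G^r$ are word sets, then $(Y,B)$ is a $K$-NDR pair.
\end{prop}
\begin{proof}
The manifold $G^r$ is a disjoint union of open invariant subsets $M$, each with finitely many components. It is enough to treat $Y'=Y\cap M$ and $B'=B\cap M$. Each component of $M$ is diffeomorphic to a connected Lie group, so $M$ has finitely many orbit types by Mann's theorem. For a closed subgroup $H\subset K$ we have
\[\mathcal Z_W(G)^H=\mathcal Z_W(G^H),\]
and $G^H$ is a Lie group. By Lemma \ref{analytic}, the fixed sets of $H$ in $Y'$ and $B'$ are locally contractible. Being finite dimensional separable metric spaces, they are ANRs. Hence $Y'$ and $B'$ are $K$-ENRs.

Extend the embedding of $B'$ in its representation to an equivariant map on $Y'$, by Tietze's theorem and averaging. This gives an equivariant retraction $a\colon O\to B'$ of an invariant open neighborhood $O\subset Y'$. Let $b\colon O'\to Y'$ be an equivariant retraction, with $O'$ open in a representation. Shrink $O$ so that the segment from $y$ to $a(y)$ lies in $O'$ for all $y\in O$. Remark \ref{cutoff} now applies to $f_t(y)=b((1-t)y+ta(y))$.
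\end{proof}

\subsection{Simplicial Spaces and Weak NDR Pairs}

The NDR condition is too strong for noncompact groups. For example, $(GL_2(\C),1)$ is not an equivariant NDR pair under conjugation, since a continuous class function that vanishes at $1$ vanishes on all unipotent matrices. We use a weaker condition, related to the halo conditions of \cite{DKP}. In this subsection $K$ is any discrete group, and all spaces, maps and homotopies are based and $K$-equivariant.

\begin{defi}
A pair $(Y,B)$ is a \emph{weak $K$-NDR pair} if there are an invariant function $u\colon Y\to I$ that vanishes on $B$ and a homotopy of pairs $h_t\colon(Y,B)\to(Y,B)$, such that $h_0$ is the identity and $h_1(y)\in B$ whenever $u(y)<1$.
\end{defi}

Thus $u$ may have zeros outside $B$, and $h_t$ may move the points of $B$.

\begin{lemma}\label{cone}
If $(Y,B)$ is a weak $K$-NDR pair, the collapse map $c\colon Y\cup CB\to Y/B$ is a $K$-homotopy equivalence.
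\end{lemma}
\begin{proof}
Write the points of the reduced cone as $[b,s]$, with $[b,1]=b$ and $[b,0]=*$. Define self-maps $\psi_t$ of $Y\cup CB$ by $\psi_t[b,s]=[h_1(b),(1-t)s]$ and
\[\psi_t(y)=\begin{cases}[h_1(y),\max(2u(y),1-t)]&\text{if }u(y)\leq1/2,\\ h_1(y)&\text{if }u(y)\geq1/2.\end{cases}\]
Then $\psi_0=h_1\cup Ch_1$ is homotopic to the identity. The map $\psi_1$ is constant on $CB$, so $\psi_1=g\circ c$ for a map $g\colon Y/B\to Y\cup CB$. Finally, $c\circ g$ is the self-map of $Y/B$ induced by $h_1$, so it is homotopic to the identity too.
\end{proof}

Let $X$ be a simplicial based $K$-space. Put $Q_0=X_0$ and $Q_k=X_k/S^1(X_k)$ for $k\geq1$, where $S^t(X_k)$ is the union of the images of the $t$-fold degeneracies. An order preserving surjection $\sigma\colon[n]\to[k]$ has the section $\hat\sigma(j)=\max\sigma^{-1}(j)$. Write $Q_\sigma=Q_k$, and let $p_\sigma\colon X_n\to Q_\sigma$ be $\hat\sigma^*$ followed by the quotient map. Adding the maps $\Sigma p_\sigma$ along the suspension coordinate, in any fixed order, gives
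\[\Theta(n)\colon\Sigma X_n\longrightarrow\bigvee_\sigma\Sigma Q_\sigma=\bigvee_{0\leq k\leq n}\ \bigvee^{\binom nk}\Sigma Q_k.\]
This is the map of \cite[Section 3]{ABBCG}. In all our applications the subspaces $\sigma^*X_k$ are closed in $X_n$. The maps $\sigma^*$ then identify $\bigvee^{\binom nk}Q_k$ with $S^{n-k}(X_n)/S^{n-k+1}(X_n)$, as in \cite[Lemma 2.1]{ABBCG}, so the target is the one in the Introduction.

Call a subspace of $X_n$ \emph{standard} if it is a nonempty union of subspaces $\sigma^*X_k$ with $\sigma$ surjective. For example, $S^t(X_n)$ is standard for $0\leq t\leq n$. We need the following variant of \cite[Theorem 1.6]{ABBCG}. Its proof rests on the same triangularity.

\begin{prop}\label{split}
Suppose that $(Y,B)$ is a weak $K$-NDR pair for all standard subspaces $B\subset Y\subset X_n$. Then $\Theta(n)$ is a $K$-homotopy equivalence.
\end{prop}
\begin{proof}
Give a surjection $\sigma\colon[n]\to[k]$ the weight $|\sigma|=\sum_i(k-\sigma(i))$. Let $\tau\colon[n]\to[l]$ be a surjection such that $\tau\hat\sigma$ is injective. For each $i$ we have $\tau(i)\leq\tau\hat\sigma(\sigma(i))\leq l-(k-\sigma(i))$. Hence $|\tau|\geq|\sigma|$, and equality forces $l=k$ (take $i=0$) and $\tau=\sigma$. On the other hand, if $\tau\hat\sigma$ is not injective then $(\tau\hat\sigma)^*$ takes values in $S^1(X_k)$. Therefore
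\begin{equation}\label{tri}
p_\sigma\text{ is constant on }\tau^*X_l\quad\text{whenever }\tau\neq\sigma\text{ and }|\tau|\leq|\sigma|.
\end{equation}
Note also that $|\eta\sigma|<|\sigma|$ for every surjection $\eta\colon[k]\to[k-1]$.

List the surjections $\sigma_1,\sigma_2,\dots$ with source $[n]$ by nondecreasing weight. Write $p_m=p_{\sigma_m}$, and let $Y_m$ be the union of the images of $\sigma_1^*,\dots,\sigma_m^*$. The first surjection is constant, so $p_1\colon Y_1\to Q_0$ is a homeomorphism. Let $m\geq2$. By (\ref{tri}), $p_m$ induces a map $Y_m/Y_{m-1}\to Q_{\sigma_m}$. By the remark after (\ref{tri}), $\sigma_m^*$ induces a map in the other direction. The latter is surjective and is a right inverse of the former, so both are homeomorphisms.

Write $[\ ,\ ]$ for based $K$-homotopy classes. We prove by induction on $m$ that for every based $K$-space $Z$ the function
\[\theta_m\colon\prod_{l\leq m}[\Sigma Q_{\sigma_l},Z]\longrightarrow[\Sigma Y_m,Z],\qquad(f_l)\longmapsto\prod_{l\leq m}p_l^*f_l,\]
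is bijective. The product in the group $[\Sigma Y_m,Z]$ is taken in the order used for $\Theta(n)$. The case $m=1$ is clear. For $m\geq2$, Lemma \ref{cone} gives the exact Puppe sequence
\[[\Sigma^2Y_m,Z]\to[\Sigma^2Y_{m-1},Z]\to[\Sigma Q_{\sigma_m},Z]\xrightarrow{p_m^*}[\Sigma Y_m,Z]\to[\Sigma Y_{m-1},Z].\]
The last map is surjective, because $\theta_{m-1}$ is surjective and each $p_l$ is defined on $Y_m$. Replacing $Z$ by $\Omega Z$ shows that the first map is surjective. So the last three terms form a short exact sequence of groups. Now $\theta_m(f_1,\dots,f_m)=a\cdot p_m^*f_m\cdot b$, where $a$ and $b$ depend only on $f_1,\dots,f_{m-1}$ and $ab$ restricts to $\theta_{m-1}(f_1,\dots,f_{m-1})$. Hence $\theta_m$ is bijective. For the last value of $m$ we have $\theta_m=\Theta(n)^*$, and the Yoneda lemma finishes the proof.
\end{proof}

\subsection{Homotopy Stable Decomposition for Lie Groups}

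The next theorem contains Theorem \ref{T3}(a). With $K$ trivial it gives the implication (a)$\Rightarrow$(b) and the last assertion of Theorem \ref{T1}.

\begin{theorem}\label{Lie}
Let $L$ be a finitely generated cosimplicial group, and let a compact Lie group $K$ act smoothly by automorphisms on a Lie group $G$. Then each $(S_k(L_n,G),S_{k+1}(L_n,G))$ is a $K$-NDR pair, and $\Theta(n)$ is a $K$-homotopy equivalence.
\end{theorem}
\begin{proof}
Choose a surjection $F_r\to L_n$. For a surjection $\sigma\colon[n]\to[k]$, the homomorphism $L(\sigma)$ is onto because $\sigma$ has a section. Hence $\sigma^*\Hom(L_k,G)=\mathcal Z_W(G)$, where $W$ is the kernel of $F_r\to L_n\to L_k$. So all standard subspaces are word sets, and so is the base point. Apply Propositions \ref{wordNDR} and \ref{split}.
\end{proof}

\subsection{Nilpotent Tuples in Banach--Lie Groups}

Carlson's theorem \cite[Section 9.2]{Bo} says that an entire function $f$ with $|f(z)|\leq Ce^{c|z|}$ for some $c<\pi$ is zero if it vanishes at $0,1,2,\dots$. By composing with linear functionals, it applies to any power series $\sum f_kt^k/k!$ whose coefficients $f_k$ form a bounded sequence in a real Banach space.

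Let $G$ be a Banach--Lie group. Normalize the norm of its Lie algebra $\g$ so that $\|[x,y]\|\leq\|x\|\|y\|$.

\begin{lemma}\label{interp}
There is an $\varepsilon>0$ with the following property. Let $x_1,\dots,x_\ell\in\g$ satisfy $\sum\|x_j\|\leq\varepsilon$, and put $\gamma(t)=\exp(tx_1)\cdots\exp(tx_\ell)$. If $\gamma(m)=1$ for all integers $m\geq0$, then $\gamma(t)=1$ for all $t\in\R$.
\end{lemma}
\begin{proof}
Choose $0<\eta<1$ such that $\exp z\neq1$ for $0<\|z\|\leq\eta$, and let $\varepsilon=\log(1+\eta)<1$. The function $\Ad\gamma(t)=e^{t\ad x_1}\cdots e^{t\ad x_\ell}$ is a power series whose $k$-th derivative at $0$ has norm at most $\varepsilon^k$. It equals the identity at all integers $m\geq0$, so it is constant by Carlson's theorem. Therefore the right logarithmic derivative of $\gamma$,
\[\delta(t)=\sum_{j=1}^{\ell}e^{t\ad x_1}\cdots e^{t\ad x_{j-1}}x_j,\]
takes values in the center $\mathfrak z$ of $\g$. Put $\xi(t)=\int_0^t\delta(s)\,ds\in\mathfrak z$. The curves $\gamma$ and $\exp\xi$ start at $1$ and have the same logarithmic derivative, so they agree. Thus each $\xi(m)$ lies in the additive group $\Lambda=\{z\in\mathfrak z\mid\exp z=1\}$.

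The formula for $\delta$ shows that $\xi(t)=\sum_{k\geq1}\xi_kt^k/k!$ with $\|\xi_k\|\leq\varepsilon^k$. Let $\Delta f(t)=f(t+1)-f(t)$. The numbers $\Delta^m(t^k)(0)$ are nonnegative, since they count surjections between finite sets. So for $m\geq1$,
\[\|\Delta^m\xi(0)\|\leq\Delta^m(e^{\varepsilon t})(0)=(e^\varepsilon-1)^m\leq\eta.\]
As $\Delta^m\xi(0)\in\Lambda$, it is zero. Hence $\xi$ vanishes at all integers $m\geq0$, and a second application of Carlson's theorem gives $\xi=0$.
\end{proof}

Let $X$ be a simplicial subspace of the nerve of $G$. The subspaces $\sigma^*X_k\subset X_n$ are exactly the sets
\[D_J=\{g\in X_n\mid g_i=1\text{ for all }i\in J\},\qquad J\subset\{1,\dots,n\}.\]

\begin{proof}[Proof of Theorem \ref{T2}]
Let $X_n=\Hom(F_n/\Gamma^q_n,G)$, a metrizable space. The subgroup $\Gamma^q_n$ is normally generated by a finite set $W$ of words in the generators $a_1,\dots,a_n$. Fix $i$, and write each $w\in W$ as
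\[w=(c_1a_i^{\pm1}c_1^{-1})\cdots(c_\ell a_i^{\pm1}c_\ell^{-1})\,c,\]
where $c,c_1,\dots,c_\ell$ do not involve $a_i$. Suppose $g\in X_n$ and $g_i=\exp x$ lies in an exponential chart about $1$. Let $g(t)$ be the tuple obtained by replacing $g_i$ with $\exp(tx)$. For integers $m$ we have $g(m)\in X_n$, because the entries of $g(m)$ lie in the group generated by those of $g$. Taking $m=0$ gives $c(g)=1$, so
\[w(g(t))=\exp(tx_1)\cdots\exp(tx_\ell),\qquad x_j=\pm\Ad(c_j(g))x.\]
The $x_j$ depend continuously on $g$ and vanish when $g_i=1$. So the conditions $\sum\|x_j\|<\varepsilon$, one for each $w\in W$, define an open neighborhood $O$ of $D_{\{i\}}$ in $X_n$. By Lemma \ref{interp}, $g(t)\in X_n$ for all $g\in O$ and all $t$.

The homotopy $f_t(g)=g(1-t)$ deforms $O$ into $D_{\{i\}}$, fixes $D_{\{i\}}$, and preserves every $D_J$. By Remark \ref{cutoff}, each inclusion $D_{J\cup\{i\}}\subset D_J$ is a closed cofibration. Hence so is each inclusion $D_J\subset X_n$. Lillig's theorem \cite{Li} says that if the inclusions of two subspaces and of their intersection are closed cofibrations, then so is the inclusion of their union. The family $\{D_J\}$ is closed under intersections, so by induction every standard subspace includes in $X_n$ by a closed cofibration. If $B\subset Y\subset X_n$ and both $B$ and $Y$ include in $X_n$ by cofibrations, then $B\subset Y$ is a cofibration \cite[Lemma 5]{St}. Now apply Proposition \ref{split}.
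\end{proof}

\subsection{Equivariant Decomposition for Closed Linear Groups}

Let $F$ be the cosimplicial group of free groups, for which $\Hom(F,G)$ is the nerve of $G$. A family of normal subgroups $V_n\subset F_n$ that is preserved by cofaces and codegeneracies defines a cosimplicial group $F/V$; see \cite[Section 2.4]{V}. We prove Theorem \ref{T3}(b) in a form that also covers the derived series and the $p$-descending central series.

\begin{theorem}\label{linear}
Let $G$ be a closed subgroup of $GL_d(\C)$ and let $L=F/V$, where each $V_n$ is preserved by all endomorphisms of $F_n$. Then $\Theta(n)$ is a $G$-homotopy equivalence for every $n$.
\end{theorem}
\begin{proof}
Fix $n$ and let $X_n=\Hom(F_n/V_n,G)$. By Hilbert's basis theorem there is a finite $W\subset V_n$ with $\mathcal Z_W(GL_d(\C))=\mathcal Z_{V_n}(GL_d(\C))$. Thus $X_n=\mathcal Z_W(G)$. Let $\ell\geq1$ bound the lengths of the words in $W$, and put $\varepsilon=1/(3\ell)$.

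Write $\spr(x)$ for the spectral radius of a matrix $x$. It is a continuous, conjugation invariant function. The exponential map is a diffeomorphism from $\{x\in M_d(\C)\mid\spr(x)<3\varepsilon\}$ onto the open set of matrices whose eigenvalues lie in $\{e^z\mid|z|<3\varepsilon\}$. It restricts to an injective immersion on an open subset of the Lie algebra $\g$ of $G$. Hence
\[U=\{e^x\mid x\in\g,\ \spr(x)<3\varepsilon\}\]
is open in $G$. The subset of $U$ where $\spr(x)\leq2\varepsilon$ is closed in $G$. Indeed, it consists of the matrices whose eigenvalues lie in $\{e^z\mid|z|\leq2\varepsilon\}$ and whose logarithm lies in $\g$. For $e^x\in U$ put
\[v(e^x)=\min(1,\spr(x)/\varepsilon),\qquad\kappa_t(e^x)=e^{(1-t\chi(x))x},\]
where $\chi(x)=\max(0,\min(1,2-\spr(x)/\varepsilon))$. Outside $U$ put $v=1$ and let $\kappa_t$ be the identity. Then $v$ is a continuous class function, and $\kappa_t$ is a conjugation equivariant homotopy of $G$. Moreover $\kappa_0$ is the identity, $\kappa_t(1)=1$, and $\kappa_1(g)=1$ when $v(g)<1$.

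We claim that $h_t=\kappa_t\times\dots\times\kappa_t$ preserves $X_n$. It is enough to change one entry at a time. Let $g\in X_n$ with $g_i=e^x\in U$, and let $w\in W$. Since $\spr(x)<3\varepsilon$, there is a constant $C$ with $\|e^{zx}\|\leq Ce^{3\varepsilon|z|}$ for all $z\in\C$. So the entries of
\[z\longmapsto w(g_1,\dots,e^{zx},\dots,g_n)-1\]
are entire functions bounded by a multiple of $e^{3\varepsilon\ell|z|}=e^{|z|}$. They vanish at the integers, because $V_n$ is preserved by the substitutions $a_i\mapsto a_i^m$. By Carlson's theorem they vanish identically, which proves the claim.

It follows that $h_t$ preserves each $D_J$, and hence each standard subspace. For a standard subspace $B=D_{J_1}\cup\dots\cup D_{J_p}$ put
\[u(g)=\min_{1\leq l\leq p}\ \max_{i\in J_l}v(g_i),\]
where an empty maximum is $0$. This function is invariant and vanishes on $B$, and $u(g)<1$ implies $h_1(g)\in B$. So all pairs of standard subspaces are weak $G$-NDR pairs, and Proposition \ref{split} applies.
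\end{proof}

\subsection{Orbit Spaces and Character Varieties of Reductive Groups}

By a \emph{real reductive group} we mean an open subgroup $G$ of the group of real points of a reductive linear algebraic group defined over $\R$. Complex reductive groups are included. We use the following results of R. Richardson and P. Slodowy \cite{RS} on a real algebraic representation $E$ of $G$. The closure of each orbit contains a unique closed orbit. This defines a surjection $\pi$ from $E$ to the set $E\git G$ of closed orbits, which is given the quotient topology. There are a maximal compact subgroup $K\subset G$ and a $K$-invariant real algebraic subset $\mathcal M\subset E$, whose points have closed orbits, such that $\mathcal M/K\to E\git G$ is a homeomorphism.

For a closed invariant subset $Y\subset E$ we define $Y\git G$ in the same way. The composite of the continuous maps $(Y\cap\mathcal M)/K\to Y\git G\to E\git G$ is an embedding and the first is bijective, so $(Y\cap\mathcal M)/K\cong Y\git G$.

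\begin{proof}[Proof of Theorem \ref{T3}(c)]
Embed $G$ algebraically in some $SL_d(\R)$ and put $X=\Hom(L,G)$. The standard subspaces of $X_n$ are closed, invariant, semi-algebraic subsets of $E=M_d(\R)^r$. Both $X/G$ and $X\git G$ are simplicial spaces, since two points have the same image under $\pi$ exactly when their orbit closures meet. Their standard subspaces are the images of those of $X$. We check the hypothesis of Proposition \ref{split} for both, with the trivial group acting.

Let $B\subset Y$ be standard subspaces of $X_n$. Generators of the algebra of $K$-invariant polynomials embed $E/K$ as a closed subset of a Euclidean space. So $(Y\git G,B\git G)$ is homeomorphic to a pair of closed semi-algebraic sets. It can be triangulated \cite{Lo}, and is therefore an NDR pair, say with data $(u',h')$. This settles the case of $X\git G$.

For $X/G$ we use the retraction of the orbit space onto the closed orbits, which C. Florentino, S. Lawton and D. Ramras use in \cite{FLR}. The inclusion of $Y\cap\mathcal M$ induces a continuous section $\iota$ of $\pi\colon Y/G\to Y\git G$. Each $\iota\pi(y)$ lies in the closure of $\{y\}$, so $(\iota\pi)^{-1}(O)\subset O$ for every open $O\subset Y/G$. Define $h_t$ to be the identity for $t<1/2$, and $h_t=\iota h'_{2t-1}\pi$ for $t\geq1/2$. The preimage of $O$ in $Y/G\times[0,1/2]$ is
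\[\big(O\times[0,1/2)\big)\cup\big((\iota\pi)^{-1}(O)\times[0,1/2]\big),\]
which is open. Hence $h$ is continuous. It preserves $B/G$ and the base point, and together with $u=u'\pi$ it makes $(Y/G,B/G)$ a weak NDR pair.
\end{proof}

\section{Obstructions to Stable Decompositions}

Call a pair $(Y,B)$ of based $K$-spaces \emph{split} if $\Sigma Y\to\Sigma(Y/B)$ has a right inverse up to based $K$-homotopy. A retract of a split pair is split. The component of $\Theta(n)$ indexed by the identity of $[n]$ is the suspension of the quotient map. So if $\Theta(n)$ is an equivalence, then $(X_n,S^1(X_n))$ is split. All our obstructions are to this weaker property.

In this section $\lambda\colon I\to I$ is the function that is $0$ on $[0,1/3]$, is $1$ on $[2/3,1]$, and is linear in between.

\subsection{Locally Compact Groups}

Call a map of compact Hausdorff spaces \emph{essential} if it is nonzero on reduced rational \v Cech cohomology. We show that a locally compact group which is not a Lie group has arbitrarily small subsets that carry essential maps and commute with a fixed subset of the same kind. The structure theory involved is close to that used by K. H. Hofmann and L. Kramer \cite{HK} for locally contractible homogeneous spaces.

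\begin{lemma}\label{small}
Let $G$ be a locally compact group that is not a Lie group. There are a compact set $A\ni1$, open neighborhoods $U$ and $W$ of $1$, and a map $\alpha\colon G\to E$ to a compact Lie group, with the following properties.
\begin{enumerate}
\item[\rm(i)] $\alpha(W)=\{1\}$ and $\alpha|_A$ is essential.
\item[\rm(ii)] Every neighborhood $V\subset U$ of $1$ contains a compact set $B\ni1$ that commutes elementwise with $A$, and for which there is a based map $\beta\colon U\to E'$ to a compact Lie group with $\beta|_B$ essential.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Gleason--Yamabe theorem \cite[Section 4.6]{MZ}, $G$ has an open subgroup $G'$ with arbitrarily small compact normal subgroups $N$ such that $G'/N$ is a Lie group with finitely many components. Fix one such subgroup $N_1$, and let $\mathcal N$ be the set of those contained in $N_1$. Every $N\in\mathcal N$ is infinite, since $G$ is not a Lie group.

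Let $M\subset G'$ be the preimage of a maximal compact subgroup of $G'/N_1$. For $N\in\mathcal N$, the group $M/N$ is a maximal compact subgroup of $G'/N$, and hence a retract of it as a space. As $G'$ is open and closed, the projection $M\to M/N$ extends to a continuous map $p_N\colon G\to M/N$.

We claim that if $D$ is a closed connected normal subgroup of $M^\circ$ and $D\not\subset N$, then $p_N|_D$ is essential. The image $\overline D$ is a nontrivial closed connected normal subgroup of the compact Lie group $(M/N)^\circ$. The latter is finitely covered by the product of $\overline D$ and a complementary subgroup, so $H^*(M/N;\Q)\to H^*(\overline D;\Q)$ is onto. Surjective homomorphisms of compact connected Lie groups are injective on rational cohomology. By continuity of \v Cech cohomology, so is $D\to\overline D$. Since $\overline D$ has nonzero top cohomology, the claim follows.

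We will choose $A$ so that some $p_N|_A$ is essential. Composing $p_N$ with a self-map of $M/N$ that is homotopic to the identity and sends a neighborhood of $1$ to $1$ then gives $\alpha$ and $W$. There are two cases.

\emph{Case 1: $N^\circ\neq1$ for all $N\in\mathcal N$.} Choose $N\in\mathcal N$ that does not contain $M^\circ$. By \cite[Theorem 9.77]{HM}, the compact connected group $M^\circ$ has a closed connected normal subgroup $A$ that commutes with $N^\circ$ and satisfies $M^\circ=AN^\circ$. In particular $A\neq1$. Take $U=G$. Given $V$, choose $N'\in\mathcal N$ inside $N\cap V$ and let $B=(N')^\circ$. The claim applies to both $A$ and $B$, with sufficiently small members of $\mathcal N$.

\emph{Case 2: some $N\in\mathcal N$ is totally disconnected.} One-parameter subgroups of $G'/N$ lift to $G'$ \cite[Section 4.15]{MZ}. Using coordinates of the second kind, we get a continuous section $\varsigma$ of $G'\to G'/N$ over an open neighborhood of $1$, with $\varsigma(1)=1$. Let $U$ be the preimage of this neighborhood. Then $g\mapsto\varsigma(gN)^{-1}g$ retracts $U$ onto the profinite group $N$. So for each $b\neq1$ in $N$ there is a based map $\beta\colon U\to\Z/2$ that is essential on $B=\{1,b\}$. It remains to find $A$ commuting with such elements $b$ arbitrarily close to $1$.

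If $M^\circ\neq1$, take $A=M^\circ$. Being connected, it centralizes the totally disconnected normal subgroup $N$, and the claim applies to it. If $M^\circ=1$, we use Zelmanov's theorem that every infinite profinite group has an infinite abelian subgroup \cite{Ze}. Let $T\subset N$ be the closure of such a subgroup, and take $A=\{1,a\}$ with $1\neq a\in T$. If $a\notin N'\in\mathcal N$, then $p_{N'}$ embeds $A$ in the finite group $M/N'$, so it is essential on $A$. Since $1$ is not isolated in $T$, the elements $b$ can be taken in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Theorem \ref{Lie}, only (c)$\Rightarrow$(a) needs proof. Let $X=\Hom(F_2/\Gamma^q_2,G)\subset G\times G$. It contains all commuting pairs. Let $Q=X/(G\vee G)$, and let $c\colon\Sigma X\to\Sigma Q$ be the quotient map. By (c), there are a based map $s\colon\Sigma Q\to\Sigma X$ and a based homotopy $H_\tau$ from the identity to $cs$. Suppose that $G$ is not a Lie group, and take $A,U,W,\alpha$ from Lemma \ref{small}.

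Write the points of both suspensions as $[g,h,t]$. The sets
\begin{align*}
\Omega&=\{[g,h,t]\in\Sigma X\mid g\in W\text{ or }t\notin[1/3,2/3]\},\\
\Omega'&=\{[g,h,t]\in\Sigma Q\mid g\in W\text{ or }t\notin[1/3,2/3]\text{ or }h\in U\}
\end{align*}
are open neighborhoods of the base points. Hence so is
\[\Omega''=\{z\in\Sigma Q\mid s(z)\in\Omega\text{ and }H_\tau(z)\in\Omega'\text{ for all }\tau\in I\}.\]
The preimage of $\Omega''$ in $X\times I$ contains the compact set $A\times\{1\}\times I$. It therefore contains $((A\times V)\cap X)\times I$ for some neighborhood $V\subset U$ of $1$. Take $B$ and $\beta$ for this $V$. Then $A\times B\subset X$, and the induced map $j\colon\Sigma(A\wedge B)\to\Sigma Q$ takes values in $\Omega''$.

Define $\Phi\colon\Omega'\to\Sigma(E\wedge E')$ by
\[\Phi[g,h,t]=\begin{cases}[\alpha(g)\wedge\beta(h),\lambda(t)]&\text{if }h\in U,\\ *&\text{if }g\in W\text{ or }t\notin[1/3,2/3].\end{cases}\]
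The two formulas are defined on open subsets of $X\times I$, agree on the overlap, and send every representative of the base point to $*$. So $\Phi$ is continuous. It is constant on $c(\Omega)$. Therefore $\Phi H_\tau j$ is a homotopy from $\Phi j$ to a constant map. But $\Phi j$ is homotopic to $\Sigma(\alpha|_A\wedge\beta|_B)$, which is essential by the K\"unneth formula. This is a contradiction.
\end{proof}

\begin{remark}
Finite generation of $L$ cannot be dropped from Theorem \ref{T1}, even for $G=S^1$. Let $L$ be the direct sum of countably many copies of $F/\Gamma^2$. With the topology of pointwise convergence, $\Hom(L,S^1)=\Hom(F/\Gamma^2,(S^1)^{\mathbb N})$, and the compact group $(S^1)^{\mathbb N}$ is not a Lie group.
\end{remark}

\subsection{A Nilpotent Lie Group}

For a based $K$-space $Y$, let $P(Y)$ be the closed invariant subspace of points $y$ such that $f(y)=f(*)$ for every continuous invariant $f\colon Y\to\R$. Based $K$-maps and based $K$-homotopies restrict to these subspaces. Moreover
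\begin{equation}\label{PS}
P(\Sigma Y)=\Sigma P(Y).
\end{equation}
Indeed, if $f$ is an invariant function on $\Sigma Y$, then $y\mapsto f[y,t]$ is an invariant function on $Y$ for each $t$. This gives $\Sigma P(Y)\subset P(\Sigma Y)$. For the other inclusion, use the functions $[y,t]\mapsto(f(y)-f(*))\sin\pi t$, with $f$ invariant on $Y$.

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Let $H=\R^2\times S^1$ be the reduced Heisenberg group, with product
\[(v,z)(v',z')=(v+v',zz'e^{i\det(v,v')}),\]
and put $G=S^1\times H$. The conjugacy classes of $H$ are the points of the center $Z=\{0\}\times S^1$ and the circles $\{v\}\times S^1$ with $v\neq0$. So the continuous class functions are exactly the continuous functions of $v$. For the space $R$ of conjugacy classes, with the trivial group acting, this gives $P(R)=Z$, a circle.

Let $X=\Hom(F_2/\Gamma^q_2,G)$. The maps
\[(a,h)\mapsto((a,1),(1,h))\qquad\text{and}\qquad((a_1,h_1),(a_2,h_2))\mapsto(a_1,h_2)\]
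make $(S^1\times H,S^1\vee H)$ an equivariant retract of $(X,G\vee G)$. If $\Theta(2)$ induced an equivalence of orbit spaces, the pair $(S^1\times R,S^1\vee R)$ would therefore be split. Apply $P$ to $\Sigma(S^1\times R)\to\Sigma(S^1\wedge R)$. By (\ref{PS}) we get the constant map
\[\Sigma(\{1\}\times Z)\longrightarrow\Sigma(S^1\wedge Z)=S^3.\]
It has no right homotopy inverse, a contradiction.
\end{proof}

\subsection{General Cosimplicial Groups}

The last two examples come from a nilpotent group whose representations cannot be scaled down to the trivial one.

\begin{lemma}\label{DL}
There are a finitely generated group $\Gamma$ and a finite dimensional complex algebra $\mathcal A=\C\oplus\m$, with $\m$ a nilpotent ideal, such that $\Hom(\Gamma,1+\m)$ is disconnected.
\end{lemma}
\begin{proof}
J. Dixmier and W. Lister \cite{DL} found a nonzero nilpotent Lie algebra with integer structure constants all of whose derivations are nilpotent, over any field of characteristic zero. Let $\n_\R$ and $\n$ be its real and complex forms, and let $c$ be its class. Let $J$ be the augmentation ideal of the enveloping algebra $U(\n)$. Put $\mathcal A=U(\n)/J^{c+1}$ and $\m=J/J^{c+1}$.

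Symmetrization identifies $U(\n)$ with $\bigoplus_kS^k\n$ as an adjoint $\n$-module, naturally in $\n$. Let $p\colon U(\n)\to\n$ be the projection to the summand $k=1$. By naturality and the grading of the free Lie algebra, $p(x_1\cdots x_m)$ is a linear combination of brackets of length $m$ in $x_1,\dots,x_m\in\n$. Hence $p$ is defined on $\mathcal A$, and it induces the inverse of the isomorphism $\n/[\n,\n]\to\m/\m^2$.

Let $D$ be an element of the Lie algebra of the algebraic group $\textnormal{Aut}(\mathcal A)$. It is a derivation of $\mathcal A$ that preserves $\m$. Since $p$ is a map of $\n$-modules, $p\circ D|_\n$ is a derivation of $\n$, so it is nilpotent. Thus $D$ acts nilpotently on $\m/\m^2$. It follows that $\det(\phi|_{\m/\m^2})$ is $1$ on the identity component of $\textnormal{Aut}(\mathcal A)$, and takes finitely many values on $\textnormal{Aut}(\mathcal A)$. An endomorphism $\phi$ of $\mathcal A$ for which this determinant is nonzero is surjective, and hence an automorphism. So the determinant takes finitely many values on the set of all algebra endomorphisms.

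By Mal'cev's theorems \cite[Chapter II]{Ra}, the simply connected group $\exp\n_\R$ has a lattice $\Gamma$, this lattice is finitely generated, and every homomorphism $\rho\colon\Gamma\to1+\m$ extends uniquely to $\exp\n_\R$. The differential of the extension induces an endomorphism $\phi_\rho$ of $\mathcal A$. It depends continuously on $\rho$, because $\phi_\rho(\log\gamma)=\log\rho(\gamma)$ and $\log\Gamma$ spans $\n$. The continuous function $\rho\mapsto\det(\phi_\rho|_{\m/\m^2})$ therefore has finite image. It is $0$ at the trivial homomorphism, and $1$ at the homomorphism induced by $\n\to\m$.
\end{proof}

Fix such $\Gamma$ and $\mathcal A$. Choose a based map $e\colon\Hom(\Gamma,1+\m)\to S^0$ and a homomorphism $\rho_*$ with $e(\rho_*)\neq*$. Define a finitely generated cosimplicial group by
\[L_n=\Z/2\times\mathop{\ast}_{0\leq i<j\leq n}\Gamma_{ij},\]
where each $\Gamma_{ij}$ is a copy of $\Gamma$. An order preserving map $\theta$ acts as the identity on $\Z/2$. It sends $\Gamma_{ij}$ identically to $\Gamma_{\theta(i)\theta(j)}$ if $\theta(i)<\theta(j)$, and to $1$ otherwise. Thus $L_0=\Z/2$ and $L_1=\Z/2\times\Gamma$.

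Suppose that $G$ has a central element $\zeta$ of order $2$ that is isolated in $\{g\mid g^2=1\}$. Let $Y=\Hom(\Gamma,G)$, with base point $1$, and let $Y_+$ be $Y$ with a disjoint base point $+$. The homomorphisms $L_1\to G$ that send the generator of $\Z/2$ to $\zeta$ form an open and closed copy of $Y$. Sending all others to $+$ shows that $(Y_+,\{+,1\})$ is an equivariant retract of $(\Hom(L_1,G),S_1(L_1,G))$. So if $\Theta(1)$ is a homotopy equivalence, then
\begin{equation}\label{factor}
\text{the identity of }\Sigma Y\text{ factors through }\Sigma(Y_+)\text{ up to based homotopy.}
\end{equation}
If $\Theta(1)$ is a $G$-homotopy equivalence, then (\ref{factor}) holds equivariantly.

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $G=GL(\mathcal A)\cong GL_d(\C)$, where $d=\dim\mathcal A$, and let $\zeta=-1$. We claim that $P(Y)$ is the set of representations of $\Gamma$ by unipotent matrices. By Kolchin's theorem, such a representation is conjugate to an upper unitriangular one. It therefore has the trivial representation in its orbit closure, and lies in $P(Y)$. Conversely, if $\rho\in P(Y)$ then all $\rho(\gamma^m)$ have trace $d$, so every $\rho(\gamma)$ is unipotent.

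Suppose that (\ref{factor}) holds equivariantly. Since $P(Y_+)$ is a point, (\ref{PS}) shows that $\Sigma P(Y)$ is $G$-contractible. Let $C\subset G$ be the group of right multiplications by units of $\mathcal A$. Its centralizer is the group of left multiplications by units, whose unipotent elements form $1+\m$. Taking $C$-fixed points, we find that $\Sigma\Hom(\Gamma,1+\m)$ is contractible. But $\Sigma e$ retracts this space onto a circle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(c)]
Use the regular representation to view $\m$ as an algebra of strictly upper triangular matrices. Choose diagonal matrices $T_k$ such that $T_kxT_k^{-1}\to0$ for all $x\in\m$. The bounded sequences $(x_k)$ with $x_k\in T_k\m T_k^{-1}$ form a nilpotent Banach algebra $\mathfrak M$ under the supremum norm. So $G=\{\pm1\}\times(1+\mathfrak M)$ is a Banach--Lie group, and $\zeta=(-1,1)$ is its only element of order $2$.

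Let $\rho_k\colon\Gamma\to1+\mathfrak M$ have $k$-th coordinate $T_k\rho_*T_k^{-1}$ and all other coordinates trivial. Then $\rho_k\to1$ in $Y$. The loop $\ell_k(t)=[\rho_k,t]$ is not null-homotopic in $\Sigma Y$. Indeed, projecting to the $k$-th coordinate, conjugating by $T_k^{-1}$ and applying $e$ sends it to a generator of $\pi_1(\Sigma S^0)$.

Let $s\colon\Sigma Y\to\Sigma(Y_+)$ be any based map. The points $[y,t]$ with $t\notin[1/3,2/3]$ form an open neighborhood of the base point of $\Sigma(Y_+)$. Since $\rho_k\to1$, it contains the loop $s\ell_k$ for large $k$. Reparametrizing by $\lambda$ then shows that $s\ell_k$ is null-homotopic. Hence (\ref{factor}) fails.
\end{proof}

\begin{remark}
We have not determined exactly which Lie groups satisfy the conclusion of Theorem \ref{T3}(b). Nor do we know whether $\Rep(L_n,G)$ decomposes for all $L$ when $G$ is linear but not reductive.
\end{remark}

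\end{document}
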